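\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\Z{\mathbb Z}
\def\L{\mathcal L}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\Sk{\mathcal S}
\def\B{\mathcal B}
\def\N{\mathcal N}
\def\E{\mathbb E}
\def\Ho{\mathsf P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title{Kauffman skein theory for tied tangles and the structure of the tied BMW algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Kauffman polynomial for tied links of Aicardi and Juyumaya to tied tangles in any $3$--manifold contained in a $\Z/2$--homology sphere, by computing the tied skein module from the ordinary one. We prove that the tied BMW algebra is the algebra of tied tangles, so that it is free of rank $(2n-1)!!\,b_n$, where $b_n$ is the Bell number. We classify its simple modules and decide when it is semisimple, in every characteristic. Finally, we find all the invariants of tied links which the Jones recipe produces from this algebra. They form a four variable polynomial, strictly stronger than the tied Kauffman polynomial and the invariant $\Theta$ taken together.
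\end{abstract}

\maketitle

\section{Introduction}

A tied link is a link with a partition of its set of components \cite{AJ1}. The main theorem of Aicardi and Juyumaya in \cite{AJ2} states that a tied form of the Kauffman skein relation defines a three variable invariant $\L$ of tied links in $S^3$. They also introduce the tied BMW algebra $\K_n$, show that it is finite dimensional, and recover $\L$ from a Markov trace on it.

\smallbreak

Kauffman and Lambropoulou \cite{KL} studied the corresponding invariant of classical links and expressed it through the Kauffman polynomials of sublinks. Their model was Lickorish's formula for the Homflypt type invariant $\Theta$ \cite[Appendix]{CJKL}, see also \cite{PW}. Tied links in other $3$--manifolds appear in \cite{Fl,Di}.

Less is known about $\K_n$. It is regarded in \cite{AAJ,AE,AJP} as a deformation of the ramified Brauer monoid, which has $(2n-1)!!\,b_n$ elements and was given a presentation in \cite{AAJ}. We know of no proof that $\K_n$ has this dimension, and of no description of its representations. Lacabanne and Poulain d'Andecy \cite{LP} propose another BMW algebra of braids and ties, and observe that it seems to differ from $\K_n$.

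\smallbreak

This paper is organized as follows. Section 2 fixes the notation. In Section 3, Theorem \ref{A} computes the tied Kauffman skein module of a $3$--manifold with marked boundary points, provided that the manifold embeds in a $\Z/2$--homology sphere. The theorem of \cite{AJ2} is the case of a ball without marked points. We also show that the conclusion fails for $S^1\times S^2$.

In Section 4, Theorem \ref{B} identifies $\K_n$ with the algebra of tied tangles over any ground ring. This is the tied analogue of the theorem of Morton and Wassermann \cite{MW}. In Section 5 we classify the simple $\K_n$--modules (Theorem \ref{C}) and give a necessary and sufficient condition for semisimplicity (Theorem \ref{D}).

In Section 6, Theorem \ref{F} lists all the invariants of tied links which factor through the algebras $\K_n$. Besides those which make up $\L$ and $\Theta$, there are mixed ones. In Section 7 we show that a mixed invariant distinguishes two links on which both $\L$ and $\Theta$ agree.

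\smallbreak

Several ideas are borrowed. M\"obius inversion on ties was used for the bt--algebra in \cite{RH,ER}, and wreath product decompositions of related algebras appear in \cite{ER,JP,LP}. The linear factors which govern our formulas are familiar from Mori's interpolation of wreath products \cite{Mo}. The sufficiency in Theorem \ref{D} follows the method of Wenzl \cite{We}, recently axiomatized in \cite{GW}. Braid representations in which different colours carry different theories occur in \cite{LP}.

\section{Notations and background}

\subsection{}
Let $\Lambda=\Z[a^{\pm1},z^{\pm1},\delta]$, where $\delta$ is the element $x^{-1}$ of \cite{AJ2}, and put
$$y=(a+a^{-1})z^{-1}-1.$$
The ground ring $R$ is any commutative $\Lambda$--algebra. For set partitions, $\rho\preceq\rho'$ means that $\rho'$ is coarser, $|\rho|$ is the number of blocks, and $\mu$ is the M\"obius function.

\subsection{\it Skein modules}
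Let $M$ be a compact connected oriented $3$--manifold and $P$ a finite, possibly empty, set of framed points in one component of $\partial M$. Tangles are framed and unoriented. The Kauffman skein module $\Sk(M,P)$ is spanned by the isotopy classes of \emph{nonempty} tangles with boundary $P$. Its relations say that a curl contributes $a^{\pm1}$ and that $D_++D_-=z(D_0+D_\infty)$. They imply $D\sqcup O=yD$, where $O$ is the trivial circle. Write $\Sk(M)=\Sk(M,\emptyset)$.

We use the following facts about a ball $M$ \cite{Ka,BW,MW}. The module $\Sk(M)$ is free on $O$, and $D=L(D)\,O$, where $L$ is the Kauffman polynomial. If $|P|=2m>0$, then $\Sk(M,P)$ is free of rank $(2m-1)!!$. With $m$ points at the top and $m$ at the bottom, it is the BMW algebra $\B_m$, generated by crossings $G_i$ and tangles $H_i$ with $G_i+G_i^{-1}=z(1+H_i)$. Moreover
\begin{equation}\label{bmwred}
\B_m=\textstyle\sum_{b\in\{0,\pm1\}}\B_{m-1}G_{m-1}^{b}\B_{m-1}.
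\end{equation}
(The signs used in \cite{MW} are obtained from ours by $G_i\mapsto\sqrt{-1}\,G_i$, $H_i\mapsto-H_i$.)

\subsection{\it Tied tangles}
A \emph{tied tangle} $(D,\rho)$ is a possibly empty tangle $D$ with a partition $\rho$ of its components. The blocks of $\rho$ are called \emph{classes}. A class is \emph{closed} if it has no endpoints. The other classes cut out the \emph{boundary partition} of $P$, whose blocks have even size. The module $\T(M,P)$ is spanned by the isotopy classes of tied tangles, subject to the rules of \cite{AJ2}:
\begin{enumerate}
\item[(T1)] a curl contributes $a^{\pm1}$;
\item[(T2)] $D_++D_-=z(D_e+D_f)$, where $D_e,D_f$ are the two smoothings, in which the classes of the two strands are merged into one;
\item[(T3)] $D\sqcup O=\delta D$ if $O$ forms a class by itself.
\end{enumerate}
By (T1) and (T2), a trivial circle tied to another component contributes $y$.

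For a ball we draw diagrams in a rectangle. We write $\T_{n,m}$ for the module with $n$ top and $m$ bottom points, and $\T_n=\T_{n,n}$. In a product the second factor is placed below the first.

\subsection{\it The tied BMW algebra}
The $R$--algebra $\K_n$ has generators $g_i$ (invertible), $h_i$, $e_i$, $f_i$, for $1\le i<n$. All the $e_i$ commute, and $g_i,h_i,e_i$ commute with $g_j,h_j,e_j$ if $|i-j|>1$. The remaining relations of \cite{AJ2}, in which $|i-j|=1$, are
\begin{gather*}
h_i^2=\delta h_i,\quad e_i^2=e_i,\quad e_ig_i=g_ie_i,\quad e_ih_i=h_ie_i=h_i,\quad e_if_i=f_ie_i=f_i,\\
g_ih_i=h_ig_i=a^{-1}h_i,\quad g_if_i=f_ig_i=a^{-1}f_i,\quad g_i+g_i^{-1}=z(e_i+f_i),\\
g_ig_jg_i=g_jg_ig_j,\quad e_ig_jg_i=g_jg_ie_j,\quad e_ie_jg_i=g_ie_ie_j=e_jg_ie_j,\\
h_ig_jh_i=ah_i,\quad h_ih_jh_i=h_i,\quad g_ig_jh_i=h_jg_ig_j=h_jh_i,\\
g_ih_jg_i=g_j^{-1}h_ig_j^{-1},\quad g_ih_jh_i=g_j^{-1}h_i,\quad h_ih_jg_i=h_ig_j^{-1},\\
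f_ie_j=e_jf_i=e_jh_ie_j,\quad g_if_jg_i=g_j^{-1}f_ig_j^{-1}.
\end{gather*}
They are invariant under reversal of words. There is a homomorphism $\phi:\K_n\to\T_n$. It sends $g_i$ to the positive crossing, $h_i$ to a cup and a cap, $e_i$ to a tie between adjacent strands, and $f_i$ to a cup tied to a cap. Our crossing convention is the one forced by $h_ig_jh_i=ah_i$. Inside $\K_n$, the symbol $\K_{n-1}$ denotes the image of that algebra.

Expanding $g_i^{-1}$ and using $e_ig_j(e_i+f_i)=g_j(e_i+f_i)e_j$ gives $e_ig_jg_i^{-1}=g_jg_i^{-1}e_j$. Hence the $g_i^{\pm1}$ and $e_i$ satisfy the relations of the tied braid monoid $TB_n$. This monoid is the semidirect product of the monoid of set partitions of $\{1,\dots,n\}$ with the braid group \cite{AJ3}. So $\K_n$ contains a tie $e_\pi$ for each set partition $\pi$, in particular a tie $e_{ij}$ between any two strands. The elements $\E_\pi=\sum_{\pi'\succeq\pi}\mu(\pi,\pi')e_{\pi'}$ are orthogonal idempotents with sum $1$, and
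\begin{equation}\label{ties}
g_i\E_\pi=\E_{s_i\pi}g_i,\qquad
e_{ij}\E_\pi=\begin{cases}\E_\pi&\text{if $i,j$ lie in one block of $\pi$,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $s_i=(i,i+1)$. In particular,
\begin{equation}\label{mixed}
g_i^{-1}\E_\pi=-g_i\E_\pi\quad\text{if $i$ and $i+1$ lie in different blocks of $\pi$.}
\end{equation}

\section{The Kauffman skein module of tied tangles}

\subsection{\it The decomposition}
For $k\ge0$, let $\mathcal Z_k(M)$ be the quotient of the symmetric algebra $\Sym\Sk(M)$ by the $R$--span of the elements
$$O\,m-(\delta-(k+j)y)\,m,\qquad m\in\Sym^j\Sk(M),\quad j\ge0.$$

\begin{theorem}\label{A}
If $M$ embeds in a $\Z/2$--homology sphere, then
$$\T(M,P)\;\cong\;\bigoplus_\pi\Big(\bigotimes_{B\in\pi}\Sk(M,B)\Big)\otimes\mathcal Z_{|\pi|}(M),$$
where $\pi$ runs over the partitions of $P$ into blocks of even size. If $M$ embeds in $S^3$, then $\mathcal Z_k(M)\cong\Sym(\Sk(M)/RO)$ for every $k$.
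\end{theorem}

The proof uses the \emph{strict} tangles
$$(D,\rho)^\circ=\sum_{\rho'\succeq\rho}\mu(\rho,\rho')\,(D,\rho'),\qquad\text{so that}\qquad(D,\rho)=\sum_{\rho'\succeq\rho}(D,\rho')^\circ.$$
They form another basis of the free module on tied tangles. Note that $\phi(\E_\pi)=(1,\pi)^\circ$.

\begin{lemma}\label{strict}
The rules {\rm(T1)--(T3)} are equivalent to {\rm(T1)} for strict tangles together with:
\begin{enumerate}
\item[(S1)] $D_+^\circ=-D_-^\circ$ at a crossing between different classes;
\item[(S2)] $D_+^\circ+D_-^\circ=z(D_0^\circ+D_\infty^\circ)$ at a crossing within one class, the smoothed strands staying in that class;
\item[(S3)] $(D\sqcup O)^\circ=(\delta-ky)D^\circ$ if $D$ has $k$ classes and $O$ is a further class.
\end{enumerate}
Moreover, when two tangles are glued along boundary points,
\begin{equation}\label{glue}
(D_1,\rho_1)^\circ(D_2,\rho_2)^\circ=\textstyle\sum_\rho(D_1D_2,\rho)^\circ,
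\end{equation}
where $\rho$ runs over the partitions which induce $\rho_1$ on $D_1$ and $\rho_2$ on $D_2$.
\end{lemma}

\begin{proof}
The coarsenings of the partition of $D_e$, or of $D_f$, correspond to those $\rho'\succeq\rho$ in which the two strands share a class. Hence (T2) for $\rho$ is the sum over all $\rho'\succeq\rho$ of the relation (S1) or (S2) for $\rho'$. By M\"obius inversion the two families are equivalent. The same holds for (T1).

A coarsening of the partition of $D\sqcup O$ consists of some $\rho'\succeq\rho$, with $O$ either left alone or added to one of the $|\rho'|$ classes. In the latter case $O$ contributes $y$. So (T3) is the sum of the relations (S3) over $\rho'\succeq\rho$, and we invert again.

Finally, $(D_1,\rho_1)(D_2,\rho_2)$ is the sum of the $(D_1D_2,\rho)^\circ$ for which $\rho$ induces coarsenings of $\rho_1$ and $\rho_2$. Inversion in both variables gives \eqref{glue}.
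\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Place $M$ in the homology sphere. For each $\pi$, fix disjoint arcs in a collar outside $M$ which pair off the points of each block. Use them to close the classes of a tied tangle $D$ with boundary partition $\pi$. Let $\varepsilon(D)=(-1)^{\ell}$, where $\ell$ is the sum of the mod $2$ linking numbers of all pairs of distinct classes. This sign is an isotopy invariant. It changes when a crossing between different classes is switched. It is unaffected by a modification inside a ball which meets only one class.

Let $\widetilde\T$ be the module defined by (T1), (S1) and (S2) only. Write $D_B$ for the class with endpoints $B$, and $D_C$ for the closed classes. Then
$$\Phi(D^\circ)=\varepsilon(D)\bigotimes_{B\in\pi}D_B\otimes\prod_CD_C$$
respects these relations. So it defines a map
$$\Phi:\widetilde\T\longrightarrow\bigoplus_\pi\bigotimes_{B\in\pi}\Sk(M,B)\otimes\Sym\Sk(M).$$

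Conversely, given tangles $D_B$ and links $D_C$, make them disjoint by isotopies and regard them as the classes of a tied tangle $D$. Send their product to $\varepsilon(D)D^\circ$. By general position, two choices of $D$ differ by isotopies and switches of crossings between different classes. Each switch changes the sign of both $\varepsilon(D)$ and $D^\circ$, so the value is well defined. It is symmetric in the $D_C$. It respects a skein relation in any one factor, since the other factors can be pushed off the ball where that relation takes place. This gives an inverse of $\Phi$.

A tangle with $j$ closed classes has $|\pi|+j$ classes. So $\Phi$ carries (S3) to the relations defining $\mathcal Z_{|\pi|}(M)$, which proves the first claim.

If $M\subset S^3$, the Kauffman polynomial is a functional on $\Sk(M)$ with value $1$ on $O$. Thus $\Sk(M)=RO\oplus\Sk'$ and $\Sym\Sk(M)=\bigoplus_iO^i\Sym\Sk'$. For homogeneous $m\in\Sym\Sk'$, the relations just express $O^{i+1}m$ as a multiple of $O^im$. The quotient is therefore $\Sym\Sk'$.
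\end{proof}

\subsection{\it Some consequences}
For a ball and $P=\emptyset$, the module $\T$ is free on the empty link. Take $R=\Lambda$. Every nonempty tied link is then equal to $\delta\L(D)\,\emptyset$, where
\begin{equation}\label{L}
\L(D^\circ)=\varepsilon(D)\,(\delta-y)(\delta-2y)\cdots(\delta-(k-1)y)\prod_CL(D_C)
\end{equation}
if $D$ has $k$ classes. This is the existence and uniqueness theorem of \cite{AJ2}. For links without ties it gives the formula of \cite{KL}. For other rings $R$ we define $\L$ by specialization.

\begin{corollary}\label{rank}
For a ball with $2n$ marked points, $\T=\bigoplus_\pi\T^\pi$, where $\T^\pi$ is spanned by the strict tangles with boundary partition $\pi$. Placing the classes in parallel layers gives an isomorphism $\bigotimes_{B\in\pi}\Sk(M,B)\to\T^\pi$. The module $\T$ is free of rank $(2n-1)!!\,b_n$.
\end{corollary}

\begin{proof}
Here $\mathcal Z_k=R$. The layering map is well defined, and it is onto by (S1) and (S3). By Theorem \ref{A} both sides are free of the same finite rank, so it is bijective. The total rank $\sum_\pi\prod_B(|B|-1)!!$ counts the pairings of the $2n$ points equipped with a partition of the $n$ pairs.
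\end{proof}

Let $\pi$ be a partition of $\{1,\dots,n\}$. We write $\hat\pi$ for the boundary partition of $(1,\pi)$. We call $\pi$ an \emph{interval partition} if its blocks are intervals. In that case \eqref{glue} shows that $\T^{\hat\pi}\cong\bigotimes_{B\in\pi}\B_{|B|}$ as algebras, with unit $(1,\pi)^\circ$.

\begin{remark}
The hypothesis on $M$ cannot simply be dropped. Let $M=S^1\times S^2$, $K=S^1\times\{pt\}$, $R=\mathbb Q[\delta]$ and $a=z=1$, so that $y=1$. A trivial circle swept across a fibre sphere meets $K$ once. By (S1) and (S3), $2(\delta-1)K=0$ in $\T(M,\emptyset)$. But $K\neq0$, since sending $\delta$ and all tied links to $1$ respects the relations. On the other hand, $\Sk(M)$ is extended from a $\mathbb Q$--vector space in which $O\ne0$. So $\mathcal Z_0(M)$ is a free $R$--module, as at the end of the proof above.

The obstruction is only the sign. For the Dubrovnik rule $D_+-D_-=z(D_e-D_f)$, with $y=(a-a^{-1})z^{-1}+1$, relation (S1) becomes $D_+^\circ=D_-^\circ$. The same proof, with $\varepsilon=1$, then gives the decomposition for every $M$.
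\end{remark}

\subsection{\it Layered diagrams}
We stay in the ball. A \emph{type} $\tau$ is a pairing of the boundary points with a partition of the set of pairs. Let $\cro\tau$ be the number of couples of interlacing pairs. A diagram is \emph{layered} if it consists of simple arcs, ordered so that each passes over all the later ones.

\begin{lemma}\label{layer}
Choose one layered diagram of each type.
\begin{enumerate}
\item[(i)] The chosen diagrams form a basis.
\item[(ii)] Two layered diagrams of type $\tau$ agree up to sign, modulo chosen diagrams whose types have smaller $\cro$.
\item[(iii)] Fix two boundary points. Consider only the diagrams in which a simple arc joins them, passes over everything else, and is a class by itself. Then {\rm(i)} and {\rm(ii)} hold for the submodule they span, using only layered diagrams of this kind. The same is true if the arc is instead required to be tied to a prescribed boundary point, and also with ``under'' in place of ``over''.
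\end{enumerate}
\end{lemma}

\begin{proof}
By (T2), switching a crossing changes the sign, modulo diagrams with fewer crossings. Switch crossings until the diagram is descending. It is then a multiple of a layered diagram, whose type has $\cro$ at most the original number of crossings. Further, all layered diagrams of type $\tau$ can be isotoped to have the same projection, with $\cro\tau$ crossings. Induction on the number of crossings now gives (ii) and shows that the chosen diagrams span. By Corollary \ref{rank} they form a basis. In case (iii), no crossing of the distinguished arc has to be switched or smoothed.
\end{proof}

\section{A basis for the tied BMW algebra}

Let $I_n$ be the ideal of $\K_n$ generated by $h_{n-1}$, with $I_1=0$, and put $Q_n=\K_n/I_n$. The $h_i$ are conjugate, so they all lie in $I_n$.

For $m\ne2$ let $A_m$ be the Hecke algebra, that is, the quotient of $\B_m$ by the $H_i$. It has rank $m!$. Let $A_2=\B_2$, which has rank $3$. For an interval partition $\pi$, put $A_\pi=\bigotimes_{B\in\pi}A_{|B|}$. Let $W_\pi$ be the set of permutations which are increasing on each block of $\pi$, and let $g_w$ be the positive permutation braid of $w$.

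\begin{theorem}\label{B}
The map $\phi:\K_n\to\T_n$ is an isomorphism. In particular, $\K_n$ is free of rank $(2n-1)!!\,b_n$. For an interval partition $\pi$, the algebra $A_\pi$ embeds in $\E_\pi Q_n\E_\pi$, and $Q_n\E_\pi=\bigoplus_{w\in W_\pi}g_wA_\pi$.
\end{theorem}

We need three lemmas. Let $\N_i$ be the span of $1,e_i,g_i,e_ig_i,h_i,f_i$. It is a subalgebra, because $g_i^2=z(e_ig_i+a^{-1}f_i)-1$, $f_i^2=yf_i$ and $f_ih_i=h_if_i=yh_i$. The first of these identities shows that $\N_i$ is generated by $g_i,e_i,h_i$. Part (i) of the next lemma is stated in \cite{AJ2} over a field of rational functions. We give a proof valid over $R$.

\begin{lemma}\label{red}
For $n\geq2$ we have:
\begin{enumerate}
\item[(i)] $\K_n=\K_{n-1}\N_{n-1}\K_{n-1}$;
\item[(ii)] $\K_nh_{n-1}=\K_{n-1}h_{n-1}$ and $h_{n-1}\K_n=h_{n-1}\K_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=2$ is clear. Let $n=3$. In the table below, the entry in row $\alpha$ and column $\gamma$ is an element $\gamma'\in\N_1$ with $\alpha\gamma h_2=\gamma'h_2$.
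$$
\begin{array}{c|cccccc}
 &1&g_1&h_1&e_1&e_1g_1&f_1\\ \hline
e_2&1&e_1g_1&f_1&e_1&e_1g_1&f_1\\
g_2&a^{-1}&h_1&g_1^{-1}&a^{-1}e_1&f_1&e_1g_1^{-1}\\
h_2&\delta&a&1&y&a&1
\end{array}
$$
The first row follows from $h_2=e_2h_2$, $e_2g_1e_2=e_1g_1e_2$ and $e_2h_1e_2=f_1e_2$. In the other two rows, the first three entries are defining relations. The second row is completed by multiplying on the left by $e_1e_2$, which commutes with $g_2$. The last two entries of the third row follow from $h_2=h_2e_2$ and the first row. The entry $y$ follows from $e_1=z^{-1}(g_1+g_1^{-1})-f_1$ and $h_2g_1^{-1}h_2=h_2g_2h_1h_2=a^{-1}h_2$. This proves (ii) for $n=3$, the second equality being obtained by reversing words.

Hence $X=\N_1\N_2\N_1$ contains $I_3=\N_1h_2\N_1$. Modulo $I_3$, each $\N_i$ is spanned by the $g_i^b$ and $e_ig_i^b$ with $b\in\{0,\pm1\}$. So $X$ is contained in $I_3$ plus the span of the elements
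$$g_1^be_\pi g_2^c\,\nu,\qquad b,c\in\{0,\pm1\},\quad\nu\in\N_1.$$
All these elements lie in $X$. Only $e_\pi=e_{13}$ needs comment, and there we use $e_{13}=g_1e_2g_1^{-1}$ if $c=0$, and $e_{13}g_2^c=g_2^ce_1$ otherwise. Thus $X$ is stable under left multiplication by ties.

To see that $g_2X\subset X$, it now suffices to check that $g_2g_1^bg_2^c\in X$. This is clear if $bc=0$. The other cases are
\begin{gather*}
g_2g_1^bg_2^{-1}=g_1^{-1}g_2^bg_1,\qquad g_2g_1g_2=g_1g_2g_1,\\
g_2g_1^{-1}g_2=-g_1g_2g_1+ze_{13}g_2^2+zg_1^{-1}f_2g_1^{-1}.
\end{gather*}
So $X$ is a left ideal containing $1$, which is (i) for $n=3$.

For $n>3$ we use induction, the case $n=3$ with shifted indices, and the fact that $\N_{n-1}$ commutes with $\K_{n-2}$. They give
\begin{align*}
\N_{n-1}\K_{n-1}\N_{n-1}&=\K_{n-2}\N_{n-1}\N_{n-2}\N_{n-1}\K_{n-2}\subset\K_{n-1}\N_{n-1}\K_{n-1},\\
\N_{n-1}\K_{n-1}h_{n-1}&=\K_{n-2}\N_{n-1}\N_{n-2}h_{n-1}\K_{n-2}\subset\K_{n-1}h_{n-1}.
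\end{align*}
Both claims follow.
\end{proof}

Consider a type with $n$ top and $n$ bottom points. A \emph{cup} joins two top points, and a \emph{cap} joins two bottom points. A cup is \emph{removable} if it is a class by itself or if its class contains another top point. Removable caps are defined likewise.

Suppose that no cup is removable. Then the class of each cup consists of that cup and at least one cap. There are as many caps as cups, so every class consists either of through strands only, or of exactly one cup and one cap. In particular no cap is removable. The converse holds by symmetry. We call such types \emph{full}.

Fix the partition $\pi$ induced on the bottom points, and suppose that it has $k$ blocks of size two. There are $n!/\prod_B|B|!$ ways to distribute the top points among the classes. A block $B$ then admits $|B|!$ pairings, or $3$ if $|B|=2$. So there are $n!\,(3/2)^k$ full types inducing $\pi$.

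\begin{lemma}\label{quot}
For an interval partition $\pi$ there is a homomorphism $A_\pi\to\E_\pi Q_n\E_\pi$ with $G_i\mapsto g_i\E_\pi$, and $Q_n\E_\pi=\sum_{w\in W_\pi}g_wA_\pi$. Consequently, $Q_n$ is spanned by as many elements as there are full types.
\end{lemma}

\begin{proof}
Let $i,i+1$ lie in a block of size at least three. Then $f_i\E_\pi=f_ie_j\E_\pi\in I_n$ for some $j=i\pm1$, so $g_i\E_\pi$ satisfies the Hecke relation. In a block of size two, $g_i\E_\pi$ and $f_i\E_\pi$ satisfy the relations of $\B_2$. This gives the homomorphism.

The algebra $Q_n$ is generated by the $e_i$ and $g_i$. By \eqref{ties}, the sum $\sum_wg_wA_\pi$ is stable under the $e_i$. To compute $g_ig_w$, look at the strands of $g_w$ which reach the top at $i$ and $i+1$. If they come from one block, they come from adjacent points $j,j+1$, and $g_ig_w=g_wg_j$. Otherwise $s_iw\in W_\pi$, and $g_ig_w\E_\pi=\pm g_{s_iw}\E_\pi$ by \eqref{mixed}. So the sum is a left ideal containing $\E_\pi$.

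It is spanned by $n!\,(3/2)^k$ elements. Finally, every $\E_\sigma$ is conjugate to the idempotent of an interval partition with the same block sizes.
\end{proof}

\begin{lemma}\label{ideal}
Let $n\ge3$, and suppose that $\phi$ is bijective for $n-1$ and $n-2$. Then $I_n$ is spanned by elements $w_\tau$, one for each type $\tau$ which is not full, such that $\phi(w_\tau)$ is a layered diagram of type $\tau$.
\end{lemma}

\begin{proof}
Write $h=h_{n-1}$ and $\phi(h)=c\bar c$, where $c\in\T_{n,n-2}$ has a cup and $\bar c\in\T_{n-2,n}$ has a cap at the last two points.

A \emph{marked cup} $p$ consists of two top points, with or without a third top point called its mark. A type \emph{contains} $p$ if the two points form a cup, and this cup is tied to the mark or, if there is no mark, is a class by itself. So a type has a removable cup exactly when it contains a marked cup.

Let $c_p\in\T_{n,n-2}$ consist of this cup passing over $n-2$ parallel strands, and tied to the mark if there is one. Then $c_p=\phi(\theta_p)c$ for some tied braid $\theta_p$. For a marked cap $q$ define $\bar c_q=\bar c\,\phi(\bar\theta_q)$ in the same way, with the cap passing under the other strands.

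The map $\beta\mapsto\bar c\,\phi(\beta)$ is a bijection from the abstract algebra $\K_{n-1}$ onto $\T_{n-2,n}$. Indeed it is the isomorphism $\K_{n-1}\to\T_{n-1}$, followed by bending one endpoint. Also $v\mapsto c_pv$ is injective, by Lemma \ref{layer}(i). Hence Lemma \ref{red}(ii) shows that $\phi$ restricts to bijections
$$\mathcal R_p:=\theta_ph\K_n\longrightarrow c_p\T_{n-2,n},\qquad
\mathcal R'_q:=\K_nh\bar\theta_q\longrightarrow\T_{n,n-2}\bar c_q,$$
the second one by symmetry.

For each type $\tau$ containing $p$ and $q$, choose a layered diagram of type $\tau$ in which the cup comes first and the cap comes last. It has the form $c_p\phi(\xi)\bar c_q$ with $\xi\in\K_{n-2}$. Since $\xi$ commutes with $h$, this diagram is the image of
$$w(\tau,p,q):=\theta_p\,\xi h\,\bar\theta_q\in\mathcal R_p\cap\mathcal R'_q.$$

A type containing some $p$ also contains some $q$, and conversely. So, by Lemma \ref{layer}(iii) and the two bijections, each $\mathcal R_p$ and each $\mathcal R'_q$ is spanned by the elements $w(\tau,p,q)$ with the given $p$, respectively $q$. In particular $\K_nh\subset\sum_p\mathcal R_p$. As the $\mathcal R_p$ are right ideals, $I_n=\sum_p\mathcal R_p$.

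Now work modulo the elements $w$ whose types have $\cro$ smaller than $\cro\tau$. Applying Lemma \ref{layer}(iii) first in $\mathcal R_p$ and then in $\mathcal R'_{q'}$, we get
$$w(\tau,p,q)\equiv\pm w(\tau,p,q')\equiv\pm w(\tau,p',q')$$
whenever $\tau$ contains $p,p',q,q'$. By induction on $\cro\tau$, one element for each $\tau$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The case $n=1$ is trivial. For $n=2$, the six elements spanning $\K_2=\N_1$ map to layered diagrams of the six types. Let $n\geq3$. By induction and Lemmas \ref{quot} and \ref{ideal}, $\K_n$ is spanned by $(2n-1)!!\,b_n$ elements.

The image of $\phi$ contains a layered diagram of every type which is not full. It also contains one of every full type, namely $\phi(\beta\,e_\pi f_1f_3\cdots f_{2k-1}\,\beta')$ for suitable layered braids $\beta,\beta'$. So $\phi$ is onto by Lemma \ref{layer}(i). Since $\T_n$ is free of rank $(2n-1)!!\,b_n$, the spanning set of $\K_n$ maps to a basis, and $\phi$ is bijective. In particular the spanning set of Lemma \ref{quot} is a basis of $Q_n$, which gives the last assertion. That assertion is immediate for $n\le2$.
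\end{proof}

From now on we identify $\K_n$ with $\T_n$.

\section{Representations of the tied BMW algebra}

In this section $R=F$ is an algebraically closed field of characteristic $p\ge0$. If $p=0$, every integer partition counts as $p$--regular.

\subsection{\it Simple modules}
Let $\mathcal X$ be the disjoint union over $m\ge1$ of the sets of simple $A_m$--modules. A simple $A_m$--module $S$ has degree $\deg S=m$.

\begin{theorem}\label{C}
The simple $\K_n$--modules are indexed by the functions $\lambda$ from $\mathcal X$ to $p$--regular partitions such that
$$\textstyle\sum_{S\in\mathcal X}|\lambda(S)|\deg S\in\{n,n-2,n-4,\dots\},$$
where the sum $0$ is excluded if $\delta=0$.
\end{theorem}

\begin{proof}
By Theorem \ref{B} and \eqref{ties}, $\E_\sigma Q_n\E_\pi=0$ unless $\sigma$ and $\pi$ have the same block sizes. In that case the two idempotents are conjugate.

Let $\pi$ be an interval partition with $k_m$ blocks of size $m$. Then $\E_\pi Q_n\E_\pi=\bigoplus g_wA_\pi$, where $w$ runs over the elements of $W_\pi$ which permute the blocks. These form the group $\prod_mS_{k_m}$. Replace each $g_i$ by $\sqrt{-1}\,g_i$. By \eqref{mixed}, the rescaled elements $g_w\E_\pi$ multiply as in this group, and they permute the tensor factors of $A_\pi$. So we have a Morita equivalence
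\begin{equation}\label{morita}
Q_n\;\sim\;\prod_{\sum mk_m=n}\ \bigotimes_m A_m\wr S_{k_m}.
\end{equation}
By Clifford theory, the simple modules of $A\wr S_k$ are indexed by the functions from simple $A$--modules to $p$--regular partitions of total size $k$. So the simple $Q_n$--modules correspond to the $\lambda$ with sum $n$.

For $n\ge3$, the idempotent $\epsilon=h_{n-1}h_{n-2}$ generates $I_n$, and $\epsilon\T_n\epsilon\cong\T_{n-2}$. Hence the remaining simple modules correspond to those of $\K_{n-2}$. For $n=2$ we have $I_2=Fh_1$ with $h_1^2=\delta h_1$, which gives one further simple module exactly when $\delta\ne0$.
\end{proof}

\subsection{\it Semisimplicity}

\begin{theorem}\label{D}
The algebra $\K_n$ is semisimple if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $n!\ne0$ in $F$;
\item[(ii)] the BMW algebra $\B_m$ is semisimple for all $m\le n$;
\item[(iii)] $\delta\ne ky$ for $1\le k\le n-2$, and $\delta\ne0$ if $n$ is even.
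\end{enumerate}
\end{theorem}

Condition (ii) was made explicit over every field by Rui and Si \cite{RS}, see also \cite{GW}. The parameters of \cite{RS} are given by $q-q^{-1}=\sqrt{-1}\,z$ and $r=-\sqrt{-1}\,a$.

\begin{lemma}\label{nondeg}
Let $n\ge3$ and assume {\rm(ii)} and {\rm(iii)}. Then $(v,u)\mapsto\L(\widehat{vu})$, where the hat denotes closure, is a nondegenerate pairing of $\T_{n-2,n}$ with $\T_{n,n-2}$.
\end{lemma}

\begin{proof}
Consider first classical tangles with $2m$ endpoints, paired by gluing two of them and applying $L$. We claim that this pairing is nondegenerate for $1\le m\le n-1$. This is clear for $m=1$. For $m\geq 2$, view an element $u\ne0$ as having $m+1$ top and $m-1$ bottom points. The diagram $\bar c$ with one cap has a right inverse, so $u\bar c\ne0$ in $\B_{m+1}$. This algebra is semisimple, so $u\bar c\,b\,u\bar c\ne0$ for some $b$. Hence $\bar c\,b\,u$ is a nonzero element of $\B_{m-1}$. By induction $L(\widehat{w\bar c\,b\,u})\ne0$ for some $w$, which proves the claim.

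Now consider tied tangles with $2n-2$ endpoints. By \eqref{glue}, summands $\T^\pi$ with different $\pi$ are orthogonal. Let $\pi$ have $k$ blocks, so that $k\le n-1$. By Corollary \ref{rank} and \eqref{L}, the pairing on $\T^\pi$ is $(\delta-y)\cdots(\delta-(k-1)y)$ times a tensor product of classical pairings. So it is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Assume (i)--(iii). Each $A_m$ is a quotient of $\B_m$, so $Q_n$ is semisimple by \eqref{morita} and Maschke's theorem for wreath products. The case $n=1$ is trivial, and for $n=2$ the algebra splits as $Fh_1\times Q_2$. Let $n\ge3$. The conditions for $n$ imply those for $n-2$, so $\T_{n-2}$ is semisimple by induction.

Let $J$ be the radical of $\T_n$, and put $U=\T_{n,n-2}$ and $V=\T_{n-2,n}$. Then $VJU$ is a nilpotent ideal of $\T_{n-2}$, hence zero. Lemma \ref{nondeg} gives $JU=0$ and $VJ=0$, so $JI_n=I_nJ=0$. Also $J\subset I_n$, because $Q_n$ is semisimple.

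Choose $\iota\in I_n$ lifting the identity element of the ideal $I_n/J$ of $\T_n/J$. Then $(1-\iota)I_n\subset J$, so $(1-\iota)I_n^2=0$. But $I_n^2=I_n$, since $I_n$ is generated by an idempotent. Therefore $J=\iota J=0$.

\smallbreak

Conversely, let $\T_n$ be semisimple. The group algebra of $S_n$ is a factor in \eqref{morita}, which gives (i).

For (ii), let $\pi$ consist of $\{1,\dots,m\}$ and singletons, so that $\T^{\hat\pi}\cong\B_m$. By \eqref{glue}, multiplication by $\T^{\hat\pi}$ on either side preserves every summand in Corollary \ref{rank}. So the projection $\T_n\to\T^{\hat\pi}$ is a bimodule map. For $r\in\T^{\hat\pi}$ there is $b\in\T_n$ with $rbr=r$, and by projecting we may take $b\in\T^{\hat\pi}$. Thus $\B_m$ is von Neumann regular, hence semisimple.

Suppose finally that (iii) fails. Then $\delta=ky$ with $0\le k\le n-2$, where $k\geq1$ if $n$ is odd. Choose $m\in\{k-1,k\}$ of the same parity as $n$, and put $j=(n-m)/2$. Then $0\le m\le k\le m+j-1$.

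Let $\pi$ consist of $m$ singletons followed by $j$ pairs of adjacent points, and put
$$r=\E_\pi h_{m+1}h_{m+3}\cdots h_{n-1}.$$
Expanding $\E_\pi$ and using Lemma \ref{layer}(i) shows that $r\ne0$. We have $r=uw$, where $w\in\T_{m,n}$ and $u\in\T_{n,m}$ is the strict tangle with $m$ vertical strands and $j$ cups, all in different classes.

We claim that $vu=0$ for every strict tangle $v\in\T_{m,n}$ without closed classes. By \eqref{glue}, we may assume that $v$ induces $\pi$ on its bottom points. Every class has an even number of endpoints, so the classes of the $m$ singletons use up the $m$ top points. Hence $vu$ is a strict tangle with $m$ classes having endpoints and $j$ closed classes. By (S1)--(S3) it is a multiple of $\prod_{i=m}^{m+j-1}(\delta-iy)=0$.

Such tangles $v$ span $\T_{m,n}$. Therefore $r\T_nr=u(w\T_nu)w=0$, which contradicts semisimplicity.
\end{proof}

\section{All the invariants coming from the tied BMW algebra}

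Let $R=F$ be a field and $u\in F^\times$. An $F$--valued invariant $V$ of oriented tied links is a \emph{t--BMW invariant with factor} $u$ if there are linear maps $t_n:\K_n\to F$ such that
$$V(\widehat\theta)=u^{-\exp\theta}\,t_n(\theta)\qquad\text{for all }n\text{ and all }\theta\in TB_n.$$
Here $\exp\theta$ is the exponent sum of the crossings. This covers every normalization in the Jones recipe, since a constant depending on $n$ can be absorbed in $t_n$. Multiplying $V$ by $(-1)^{\text{number of components}}$ replaces $u$ by $-u$, so we may leave out the case $u=-a\neq a$.

Let $\widehat L=a^{-\mathrm{writhe}}L$. Let $\Ho$ be the Homflypt polynomial, normalized by $\Ho(O)=1$ and $u\Ho(K_+)+u^{-1}\Ho(K_-)=z\Ho(K_0)$. For an oriented tied link $(K,\rho)$, let $\ell(\rho)$ be the sum of the linking numbers of all pairs of components lying in different classes. For $r+s\geq1$ define
$$V_{r,s}(K,\rho)=\sum_{\substack{\rho'\succeq\rho\\|\rho'|=r+s}}(-u^{-2})^{\ell(\rho')}\sum_{\substack{S\subset\rho'\\|S|=r}}\ \prod_{C\in S}\widehat L(K_C)\prod_{C\in\rho'\setminus S}\Ho(K_C).$$
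On a given link only finitely many $V_{r,s}$ are nonzero.

\begin{theorem}\label{F}
The t--BMW invariants with factor $u=a$ are exactly the sums $\sum_{r,s}c_{r,s}V_{r,s}$ with $c_{r,s}\in F$. Those with factor $u\ne\pm a$ are exactly the sums $\sum_sc_{0,s}V_{0,s}$. In both cases the coefficients are unique.
\end{theorem}

We first recall the classical case, which is studied in \cite{MaW,PTW}. We include a proof which covers all values of the parameters.

\begin{lemma}\label{classical}
Let $\mathcal V$ be the space of invariants of oriented links of the form $\widehat\beta\mapsto u^{-\exp\beta}t_n(\beta)$, with $t_n$ linear on $\B_n$. Then $\mathcal V$ has basis $\{\widehat L,\Ho\}$ if $u=a$, and basis $\{\Ho\}$ if $u\neq\pm a$.
\end{lemma}

\begin{proof}
The listed invariants belong to $\mathcal V$. Braids span $\B_n$, so for any element of $\mathcal V$ the $t_n$ are traces. For $m\le n$, using \eqref{bmwred} and destabilizing, we express $t_n$ on $\B_m$ through $t_n$ and $t_{n-1}$ on $\B_{m-1}$. So the invariant is determined by the numbers $v_n=t_n(1)$.

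For $n\geq2$ put $\eta_n=t_n(H_1)=z^{-1}(u+u^{-1})v_{n-1}-v_n$. We have $H_1G_2^{\pm1}=H_1H_2G_1^{\mp1}$ and $H_1=H_1H_2H_1$. Taking traces gives
$$u^{\pm1}\eta_n=a^{\pm1}\,t_{n+1}(H_1H_2),\qquad\eta_{n+1}=y\,t_{n+1}(H_1H_2).$$
If $u\ne\pm a$, then all $\eta_n$ vanish and $v_1$ determines the invariant. If $u=a$, then $\eta_{n+1}=y\eta_n$ and the pair $(v_1,\eta_2)$ determines it. This pair is $(1,1)$ for $\widehat L$ and $(1,0)$ for $\Ho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
Let $V$ be a t--BMW invariant, and put
$$V^\circ(K,\rho)=\sum_{\rho'\succeq\rho}\mu(\rho,\rho')V(K,\rho').$$
If $K=\widehat\beta$ and $\rho$ induces $\pi$ on the strands, then $V^\circ(K,\rho)=u^{-\exp\beta}t_n(\E_\pi\beta)$. By \eqref{mixed}, changing a negative crossing between different classes into a positive one multiplies $V^\circ$ by $-u^{-2}$. Hence
$$V^\circ(K,\rho)=(-u^{-2})^{\ell(\rho)}\,Y_k(K_1,\dots,K_k).$$
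Here $K_1,\dots,K_k$ are the classes, and $Y_k$ is the value of $V^\circ$ on their split union.

Write that split union as the closure of braids placed side by side. Since $\T^{\hat\pi}\cong\bigotimes_B\B_{|B|}$, the function $Y_k$ belongs to $\mathcal V$ in each variable. So $Y_k$ is a symmetric element of $\mathcal V^{\otimes k}$. By Lemma \ref{classical}, it is a unique combination of the inner sums in the definition of the $V_{r,s}$ with $r+s=k$, where $r=0$ if $u\ne\pm a$. Summing over the coarsenings of $\rho$ gives the required expression of $V$.

Conversely, we construct $t_n$ for $V_{r,s}$, using Theorem \ref{B} and Corollary \ref{rank}. On a summand $\T^{\hat\pi}\cong\bigotimes_{B\in\pi}\B_{|B|}$ with $|\pi|=r+s$, let $t_n$ be a sum over all choices of $r$ blocks. Each term is the tensor product of the functionals of $\widehat L$ on the chosen blocks and of $\Ho$ on the others. Let $t_n$ vanish on all other summands.

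A tied braid $e_\sigma\beta$ equals $\sum_{\pi\succeq\sigma}\E_\pi\beta$ in $\K_n$. The term $\E_\pi\beta$ contributes only if $\beta$ preserves every block of $\pi$. Such partitions $\pi$ correspond to the coarsenings $\rho'$ of the partition of the closure. For them, (S1) shows that $\E_\pi\beta$ corresponds to $(-1)^{\ell(\rho')}\bigotimes_B\beta_B$, where $\beta_B$ is the braid formed by the strands of $B$. Since $\exp\beta=2\ell(\rho')+\sum_B\exp\beta_B$, we obtain $u^{-\exp\beta}t_n(e_\sigma\beta)=V_{r,s}(\widehat{e_\sigma\beta})$. For each $n$ only finitely many pairs $(r,s)$ give a nonzero $t_n$, so infinite sums are allowed.
\end{proof}

Take $u=a$. All the invariants are then collected in the polynomial
$$\mathcal M=\sum_{r,s}V_{r,s}\,\xi^r\zeta^s\in\Z[a^{\pm1},z^{\pm1},\xi,\zeta].$$
By \eqref{L}, the oriented form of $\L$ is $\widehat\L=\sum_r(\delta-y)\cdots(\delta-(r-1)y)V_{r,0}$. By Lickorish's formula \cite{CJKL}, $\Theta$ is a combination of the $V_{0,s}$, after a change of variables. So $\mathcal M$ determines both $\widehat\L$ and $\Theta$.

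Theorem \ref{F} also marks the limit of the method. Every t--BMW invariant is determined by linking numbers and by the Kauffman and Homflypt polynomials of sublinks. In particular, nothing new is obtained for knots.

\section{A key example}

Let $T$ be the trefoil $\widehat{\sigma_1^3}$. Expanding $G_1^3$ in $\B_2$ and in its Hecke quotient gives, for $u=a$,
\begin{align*}
a^3\,\Ho(T)&=-2a-a^{-1}+az^2,\\
a^3\,\widehat L(T)&=-2a-a^{-1}+(1+a^{-2})z+(a+a^{-1})z^2.
\end{align*}
Start from the positive Hopf link without ties. Let $K$ be obtained by a connected sum with two copies of $T$ on one component. Let $K'$ be obtained by a connected sum with one copy of $T$ on each component.

Both $\widehat L$ and $\Ho$ are multiplicative under connected sum. So $V_{1,0}$, $V_{2,0}$, $V_{0,1}$ and $V_{0,2}$ agree on $K$ and $K'$, and hence so do $\widehat\L$ and $\Theta$. However,
$$V_{1,1}(K)-V_{1,1}(K')=-a^{-2}\big(\widehat L(T)-\Ho(T)\big)^2=-a^{-8}\big(z+a^{-2}z+a^{-1}z^2\big)^2\ne0.$$

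\begin{corollary}
Already on classical links with two components, $\mathcal M$ is strictly stronger than the pair $(\widehat\L,\Theta)$.
\end{corollary}

\end{document}
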